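\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Lower large deviations]{Energy of spin glasses and SYK model:\\ Lower large deviations and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exponential rate of the probability that the free energy or the ground state energy of the Ising mixed $p$-spin model is macroscopically smaller than its typical value. Each degree $p\geq3$ of the mixture governs one window of values. In that window the \emph{large deviations} have speed $\binom np$, and for Gaussian couplings the rate is $\frac12(t^2-1-\ln t^2)$, where $t$ is read off from the Parisi formula. The result holds at every temperature and extends to all symmetric log-concave couplings. We also find the lower large deviations of the largest eigenvalue of the SYK model for every even $q\geq4$. For bounded symmetric couplings we prove a one-sided \emph{concentration of measure theorem} at the same speed. The proofs use a one-sided Lipschitz estimate and a quadratic tilt, which resemble tools that Feng, Tian and Wei used for the empirical measure of the SYK model.
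\end{abstract}
\maketitle

\section{Introduction}

This article is about the lower tail of the free energy in two mean field models. Let $I_r$ be the family of $r$-element subsets of $\{1,\cdots,n\}$. Both Hamiltonians have the form
\begin{equation}\label{model}
H=\sum_{r=1}^nH_r,\qquad H_r=\sum_{A\in I_r}b_AJ_A\Psi_A,\qquad b_A=b_r:=\gamma_r\sqrt n\binom nr^{-1/2},
\end{equation}
where the couplings $J_A$ are i.i.d. with a symmetric law $\mu$ of variance $1$.

In the \emph{mixed $p$-spin model}, the numbers $\gamma_r\geq0$ satisfy $\sum2^r\gamma_r^2<\infty$, and $\Psi_A$ is the function $\sigma_A=\prod_{i\in A}\sigma_i$ on $\{\pm1\}^n$, viewed as a diagonal matrix of size $L_n=2^n$. In the \emph{SYK model}, $n$ and $q\geq4$ are even, only the degree $q$ is present, $\gamma_q=1$, and
$$\Psi_A=i^{q/2}\psi_{i_1}\cdots\psi_{i_q},\qquad A=\{i_1<\cdots<i_q\}.$$
Here the $\psi_i$ are Hermitian matrices of size $L_n=2^{n/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. The free energy and the ground state energy are
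\begin{equation}\label{free}
F_n=\frac1{\beta n}\ln\Big(\frac1{L_n}\Tr e^{\beta H}\Big)\quad(0<\beta<\infty),\qquad F_n=\frac{\la_{\max}(H)}n\quad(\beta=\infty).
\end{equation}
No index is repeated in \eqref{model}, so $\Tr H=0$ and $F_n\geq0$. This convention matters here, since repeated indices can add a random constant to $H$.

We first recall what is known. For the Gaussian mixed $p$-spin model, $\e F_n$ converges to a number $\mathcal P_\beta(\xi)$, where $\xi(s)=\sum\gamma_r^2s^r$. It is given by the Parisi formula \cite{T06,Pan,AC}. (The covariance of \eqref{model} differs by $O(1)$ from the one used in those papers, which does not affect the limit.) The upper tail of $F_n$ has speed $n$. It is governed by the positive moments of the partition function, studied by Talagrand \cite{T07}, and its rate for the ground state energy was found by Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite{CGKLM}.

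The lower tail is much thinner, because all good configurations have to be spoiled at once. For the quadratic model, Parisi and Rizzo \cite{PR} predicted the speed $n^2$, which is also the speed for the largest eigenvalue of a Gaussian matrix \cite{BG,DM}. For spherical mixed models without external field, Huang and Sellke \cite{HS} proved the upper bound $e^{-cn^2}$ for the ground state energy. In the SYK model, $\la_{\max}(H)$ has order $n$ \cite{HO,HSHT}, and sharp estimates appear in \cite{BKM,He}. Anschuetz, Chen, Kiani and King \cite{ACKK} bounded both of its tails by $e^{-cn^{q/2+1}}$.

We will determine the speed and the rate of the lower tail for interactions of degree at least $3$. To our knowledge, neither was known for these two models at low temperature.

The speed is suggested by the work of Feng, Tian and Wei \cite{FTW} on the empirical measure of eigenvalues of the Gaussian SYK model. They showed that this measure is a $\binom nq^{-1/2}$-Lipschitz function of the couplings, so that it concentrates at speed $\binom nq$. For $q=2$ they obtained a large deviation principle by recording the normalized squared norm $x_0$ of the couplings and tilting by it. When the coupling matrix has no spikes, their rate function is $x_0-1-\ln x_0$. The free energy has a far larger Lipschitz constant, and it is not determined by the limiting empirical measure. We will show that both results nevertheless have analogues for its lower tail.

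Throughout, $p\geq3$ is a fixed degree with $\gamma_p>0$ (so $p=q$ for the SYK model), and
$$M:=\binom np.$$
Constants $C,c>0$ may depend on the fixed parameters, but not on $n$.

\subsection{Large deviations}
Assume in this subsection that $\mu$ is symmetric and log-concave. Examples are the Gaussian, uniform and two-sided exponential laws. Define
\begin{equation}\label{rate}
\Lambda(t)=\sup_{\theta\geq0}\big(-\theta t^2-\ln N_\theta\big),\qquad N_\theta=\int e^{-\theta s^2}d\mu(s),\qquad 0<t\leq1.
\end{equation}
This is Cram\'er's rate for the event $\sum_{A\in I_p}J_A^2\leq t^2M$. It is continuous, $\Lambda(1)=0$ and $\Lambda(0+)=+\infty$. For Gaussian couplings,
$$\Lambda(t)=\tfrac12\big(t^2-1-\ln t^2\big).$$

We need an auxiliary model. Delete the degrees below $p$, multiply the degree $p$ by $t$, and take standard Gaussian couplings. Let $f_n(t)$ be the expectation of \eqref{free} for the resulting Hamiltonian $tH_p+\sum_{r>p}H_r$.

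\begin{prop}\label{main}
Consider either model, with $0<\beta\leq\infty$ and $\mu$ symmetric and log-concave. For all $0<t<1$ and $a>0$, as $n\to\infty$,
\begin{align}
\pr\big(F_n\leq f_n(t)+a\big)&\geq e^{-M\Lambda(t)-o(M)},\label{low}\\
\pr\big(F_n\leq f_n(t)-a\big)&\leq e^{-M\Lambda(t)}\quad\text{for $n$ large enough.}\label{up}
\end{align}
\end{prop}

In words, no way of lowering the free energy is cheaper at this speed than switching off the lower degrees and shrinking all couplings of degree $p$ evenly. For the mixed $p$-spin model, $f_n(t)$ converges to
$$P_p(t):=\mathcal P_\beta\Big(t^2\gamma_p^2s^p+\sum_{r>p}\gamma_r^2s^r\Big),$$
and we obtain the following.

\begin{thm}\label{ising}
Consider the mixed $p$-spin model, with $0<\beta\leq\infty$ and $\mu$ symmetric and log-concave. For every $p\geq3$ with $\gamma_p>0$, the function $P_p$ is continuous and strictly increasing on $[0,1]$, and
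$$\lim_{n\to\infty}\binom np^{-1}\ln\pr(F_n\leq x)=\begin{cases}0,&x\geq P_p(1);\\-\Lambda\big(P_p^{-1}(x)\big),&P_p(0)<x<P_p(1);\\-\infty,&x\leq P_p(0).\end{cases}$$
\end{thm}

If $p'$ is the next degree of the mixture after $p$, then $P_p(0)=P_{p'}(1)$. The windows $(P_p(0),P_p(1))$ are therefore adjacent, and the speed jumps from $n^p$ to $n^{p'}$ as $x$ passes from one to the next. When $\gamma_1=\gamma_2=0$, the windows and their endpoints fill the whole range $(0,\mathcal P_\beta(\xi))$. In general the degrees $1$ and $2$ account for a top part of that range, where the theorem does not identify the rate.

\begin{thm}\label{syk}
Consider the SYK model with even $q\geq4$ and $\mu$ symmetric and log-concave. For every $0<t<1$,
$$\lim_{n\to\infty}\binom nq^{-1}\ln\pr\big(\la_{\max}(H)\leq t\,\e\la_{\max}(H)\big)=-\Lambda(t).$$
\end{thm}

\subsection{Concentration of measure theorem}
The main step is a one-sided substitute for the Lipschitz estimate of \cite[Lemma 1]{FTW}. Write $H(z)$ and $F(z)$ for $H$ and $F_n$ as functions of the vector of couplings $z=(z_A)$. Let $|z|$ be the Euclidean norm, and let $z^{(p)}$ be $z$ with all coordinates outside $I_p$ set to zero. A random vector $Y=(Y_A)$ is called \emph{admissible} if its coordinates are independent and symmetric, the law of $Y_A$ depends only on $|A|$, and $\sup\e Y_A^4<\infty$.

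\begin{lem}\label{lip}
Let $\beta<\infty$, suppose that only the degrees $p\leq r\leq R$ occur in $H$, where $p\geq3$ and $R$ are fixed, and let $Y$ be admissible. For each $0<\delta<1$ there is an affine function
$$\ell_Y(z)=\ell_Y(Y)+u\cdot(z-Y),$$
depending measurably on $Y$, with the following properties for large $n$.\\
(a) $F(z)\geq\ell_Y(z)$ for all $z$, and $\e\ell_Y(Y)\geq\e F(Y)-C\delta$.\\
(b) There is a deterministic $\kappa\in[0,C]$ such that
$$u=\frac\kappa MY^{(p)}+w,\qquad\e|w|^2\leq\frac{C_\delta}{M\sqrt n}.$$
The constant $C$ does not depend on $\delta$.
\end{lem}

Thus, at a typical point, $F$ has an approximate supporting hyperplane whose slope has length $O(M^{-1/2})$ and is almost parallel to $Y^{(p)}$. The length gives the speed, and the direction gives the rate. The lemma does not use log-concavity, so it also yields a bound for couplings such as random signs.

\begin{thm}\label{conc}
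Let $\mu$ be symmetric with bounded support, and let $0<\beta\leq\infty$. Consider the SYK model, or a mixed $p$-spin model with finitely many degrees, the lowest of which is $p\geq3$. For every $a>0$ there is $c(a)>0$ such that for large $n$,
$$\pr(F_n\leq\e F_n-a)\leq2e^{-c(a)\binom np}.$$
\end{thm}

The proof of Lemma \ref{lip} uses sign symmetry to bound the low order terms in an orthogonal expansion of $F$. This idea goes back to Chatterjee's work on superconcentration \cite{Ch}. The even hypergraphs which we count also appear in high temperature expansions \cite{ALR,BKL}. The count produces decay only when $p\geq3$, which is the reason for that assumption.

\section{One-sided Lipschitz estimate for $p\geq3$}

\subsection{Notations and basic properties}
We write $\|\cdot\|$ for the operator norm and $\langle O\rangle=\Tr(Oe^{\beta H})/\Tr e^{\beta H}$ for the Gibbs average. For $\ve\in\{\pm1\}^n$, set $\ve_A=\prod_{i\in A}\ve_i$ and $(\ve z)_A=\ve_Az_A$. Both models have the following properties.

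\noindent\textcircled 1 Each $\Psi_A$ is Hermitian, $\Psi_A^2=I$, and $L_n\leq2^n$.

\noindent\textcircled 2 $F$ is convex, and $|F(z)-F(z')|\leq\|H(z)-H(z')\|/n$. Indicating the dependence on $\beta$ by a superscript, we have $F^\infty-\beta^{-1}\ln2\leq F^\beta\leq F^\infty$.

\noindent\textcircled 3 $F(\ve z)=F(z)$ for all $\ve\in\{\pm1\}^n$.

\noindent\textcircled 4 For each permutation $\tau$ of $\{1,\cdots,n\}$, there are signs $s_A$ such that $F$ is invariant under $(z_A)\mapsto(s_Az_{\tau(A)})$.

The first two are standard. For spins, the last two follow by relabeling the configurations. For the SYK model, the matrices $\ve_i\psi_{\tau(i)}$ satisfy the same relations as the $\psi_i$. Since $n$ is even, the irreducible representation of these relations is unique, so the two families are unitarily equivalent.

\begin{lem}\label{der}
For $\beta<\infty$ and any sets $A_1,\cdots,A_k$, not necessarily distinct,
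$$\sup_z|\partial_{A_1}\cdots\partial_{A_k}F(z)|\leq n^{-1}\beta^{k-1}k^k\,b_{A_1}\cdots b_{A_k}.$$
\end{lem}

\begin{proof}
Let $Q=\Tr e^{\beta H}$. By Duhamel's formula, $\partial_{A_1}\cdots\partial_{A_j}Q$ equals $\beta^jb_{A_1}\cdots b_{A_j}$ times a sum over the $j!$ orderings of the sets of integrals of the form
$$\int\Tr\big(e^{s_0\beta H}\Psi_{A_1}e^{s_1\beta H}\cdots\Psi_{A_j}e^{s_j\beta H}\big)\,ds_1\cdots ds_j.$$
The domain is the simplex $s_i\geq0$, $\sum_{i=0}^js_i=1$, of volume $1/j!$. By H\"older's inequality for Schatten norms, the trace has modulus at most $Q$. Hence
$$|\partial_{A_1}\cdots\partial_{A_j}Q|\leq\beta^jb_{A_1}\cdots b_{A_j}Q.$$
Now $\partial_{A_1}\cdots\partial_{A_k}\ln Q$ is a sum over the partitions of $\{1,\cdots,k\}$. A partition with $m$ blocks contributes $\pm(m-1)!$ times a product of $m$ such derivatives, each divided by $Q$. The sum of the numbers $(m-1)!$ is at most the number of ordered partitions, which is at most $k^k$.
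\end{proof}

The next lemma collects three standard facts.

\begin{lem}\label{basic}
Let $0<\beta\leq\infty$, $\gamma_1=\gamma_2=0$, and let $Y$ be admissible.\\
(a) For any set $S$ of degrees, $\e\|\sum_{r\in S}H_r(Y)\|\leq Cn(\sum_{r\in S}\gamma_r^2)^{1/2}$, where $C$ depends only on $\sup\e Y_A^2$.\\
(b) $\Var F(Y)\leq C/n$.\\
(c) If $G$ is the Gaussian admissible vector with the same variances as $Y$, then $\e F(Y)-\e F(G)\to0$.
\end{lem}

\begin{proof}
Note that $\sum_{A\in I_r}b_A^2=\gamma_r^2n$. For independent random signs $s_A$ and real numbers $x_A$, the matrix Khintchine inequality \cite[\S4.1]{Tr} and \textcircled 1 give
$$\e\Big\|\sum s_Ax_A\Psi_A\Big\|\leq\Big(2\ln(2L_n)\sum x_A^2\Big)^{1/2}.$$
Conditioning on the $|Y_A|$ proves (a). By \textcircled 2, $F$ is $b_A/n$-Lipschitz in $z_A$, so (b) follows from the Efron--Stein inequality.

By (a) and \textcircled 2, it suffices to prove (c) for finite $\beta$ and finitely many degrees. Replace the coordinates of $Y$ by those of $G$ one at a time. By Taylor's formula and Lemma \ref{der}, the total change of the expectation is at most $Cn^{-1}\sum b_A^3\leq C\max b_A$, which tends to $0$.
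\end{proof}

\subsection{Proof of Lemma \ref{lip}}

\begin{proof}
Let $\mathcal I=I_p\cup\cdots\cup I_R$. Obtain $Y'$ from $Y$ by resampling each coordinate independently with probability $\delta$. We average the tangent plane of $F$ at $Y'$:
$$\ell_Y(z):=\e\big[F(Y')+\nabla F(Y')\cdot(z-Y')\,\big|\,Y\big],\qquad u=\e[\nabla F(Y')\,|\,Y].$$
Convexity gives $F\geq\ell_Y$. The vector $Y'$ has the law of $Y$, and $\e[Y|Y']=(1-\delta)Y'$. Therefore
$$\e\ell_Y(Y)=\e F(Y)-\delta\,\e[\nabla F(Y)\cdot Y].$$
Since $\nabla F(z)\cdot z=\langle H(z)\rangle/n$, part (a) follows from Lemma \ref{basic}(a).

To prove (b), we expand $\nabla F$ orthogonally. For a function $g$ of the single coordinate $z_B=s$, put
$$\Pi_0g=\e g(Y_B),\qquad\Pi_1g(s)=\frac{g(s)-g(-s)}2,\qquad\Pi_2g(s)=\frac{g(s)+g(-s)}2-\e g(Y_B).$$
As $Y_B$ is symmetric, these are mutually orthogonal projections in $L^2$ whose sum is the identity. Taylor's formula at $0$ gives
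$$|\Pi_0g|\leq\|g\|_\infty,\qquad|\Pi_1g(s)|\leq|s|\,\|g'\|_\infty,\qquad|\Pi_2g(s)|\leq\tfrac12(s^2+\e Y_B^2)\|g''\|_\infty.$$
For $\alpha\in\{0,1,2\}^{\mathcal I}$, let $\Pi_\alpha$ act as $\Pi_{\alpha_B}$ in each coordinate $B$, and let $|\alpha|=\sum\alpha_B$. Apply the three bounds one coordinate at a time, and then use Lemma \ref{der}. For $|\alpha|=k$ we get
\begin{equation}\label{coef}
\e\big(\Pi_\alpha\partial_AF(Y)\big)^2\leq n^{-2}C^k(k+1)^{2k+2}\,b_A^2\prod_Bb_B^{2\alpha_B}.
\end{equation}
Resampling acts in each coordinate as $\Pi_0+(1-\delta)(\Pi_1+\Pi_2)$. So
\begin{equation}\label{expand}
u_A=\sum_\alpha(1-\delta)^{\#\{B:\,\alpha_B\neq0\}}\,\Pi_\alpha\partial_AF(Y),
\end{equation}
and the terms of this sum are orthogonal.

Most of the terms vanish. By \textcircled 3, we have $(\partial_AF)(\ve z)=\ve_A\partial_AF(z)$. The projection $\Pi_\alpha$ commutes with sign changes, and any $g$ in its range satisfies $g(\ve z)=\prod_B\ve_B^{\alpha_B}g(z)$. Put $A_0=A$, and let $A_1,\cdots,A_k$ list each set $B$ exactly $\alpha_B$ times. It follows that $\Pi_\alpha\partial_AF=0$ unless
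\begin{equation}\label{even}
\text{every index $i$ lies in an even number of the sets }A_0,A_1,\cdots,A_k.
\end{equation}
In particular there is no term with $k=0$, and the only term with $k=1$ has $A_1=A$. We treat the remaining terms in three groups.

\emph{Terms with $2\leq k\leq\ln^2n$.} Fix the sizes of $A_0,\cdots,A_k$, which can be done in at most $R^{k+1}$ ways. Their sum $m$ satisfies $p(k+1)\leq m\leq R(k+1)$. Writing out the elements of the sets in order gives a word of length $m$. Under \eqref{even}, the positions of this word can be matched in pairs carrying equal letters. Hence there are at most $m^{m/2}n^{m/2}$ such families. Since $b_r^2\leq Cn^{1-r}$, each family has $\prod_jb_{A_j}^2\leq C^{k+1}n^{k+1-m}$. Set
$$\eta:=n^{1-p/2}\leq n^{-1/2}.$$
Then $n^{k+1-m/2}\leq\eta^{k+1}$, and \eqref{coef} gives
$$\sum_{A\in\mathcal I}\sum_{|\alpha|=k}\e\big(\Pi_\alpha\partial_AF(Y)\big)^2\leq n^{-2}\big(C(k+1)^{2+R/2}\eta\big)^{k+1},$$
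with $C$ independent of $k$. For $k=2$, this is at most $Cn^{-2}\eta^3$. For $3\leq k\leq\ln^2n$ and large $n$, the bracket is at most $\eta^{3/4}$, so the sum over these $k$ is also at most $Cn^{-2}\eta^3$. Finally,
$$n^{-2}\eta^3=n^{-p}\eta\leq M^{-1}n^{-1/2}.$$

\emph{Terms with $k>\ln^2n$.} At least $k/2$ entries of $\alpha$ are nonzero. So these terms of \eqref{expand}, summed over $A$, have mean square at most
$$(1-\delta)^{\ln^2n}\,\e|\nabla F(Y)|^2\leq C(1-\delta)^{\ln^2n}.$$
This is smaller than any power of $n$.

\emph{Terms with $k=1$.} For a degree $r>p$, \eqref{coef} bounds their total mean square by $Cn^{-2}\binom nrb_r^4\leq Cn^{-p-1}$. For $A\in I_p$, the term is $(1-\delta)g_A(Y_A)$, where $g_A$ is the odd part of the function $s\mapsto\e[\partial_AF(Y)|_{Y_A=s}]$. By convexity and Lemma \ref{der},
$$0\leq g_A'(0)=\e\big[\partial_A^2F(Y)|_{Y_A=0}\big]\leq\frac CM,\qquad|g_A(s)-g_A'(0)s|\leq Cn^{-1}b_p^3s^2.$$
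By \textcircled 4, the number $g_A'(0)$ is the same for all $A\in I_p$. Define $\kappa=(1-\delta)Mg_A'(0)$. These terms then form the vector $\kappa M^{-1}Y^{(p)}$, up to an error of mean square at most $Cn^{-2}Mb_p^6\leq Cn/M^2$.

Adding the errors from the three groups proves (b).
\end{proof}

\section{Large deviations for log-concave couplings}

In this section $\mu$ is symmetric and log-concave, so it has a density which is bounded below near $0$. The variance of $N_\theta^{-1}e^{-\theta s^2}d\mu(s)$ decreases continuously from $1$ to $0$ as $\theta$ increases from $0$ to $\infty$. Given $0<t<1$, we fix the $\theta>0$ for which this variance is $t^2$, and we denote the tilted law by $\mu_t$. This $\theta$ attains the supremum in \eqref{rate}:
\begin{equation}\label{attain}
\Lambda(t)=-\theta t^2-\ln N_\theta.
\end{equation}
Let $\nu$ be the law of the admissible vector $Y=(Y_A)_{|A|\geq p}$ with $Y_A\sim\mu_t$ for $|A|=p$ and $Y_A\sim\mu$ for $|A|>p$. The couplings of lower degree are set to zero in $F(Y)$. By Lemma \ref{basic},
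\begin{equation}\label{typical}
\e F(Y)=f_n(t)+o(1),\qquad\Var F(Y)\to0.
\end{equation}

\subsection{Two inequalities for log-concave measures}
The first one lets us discard any set of degrees. It is a form of Anderson's inequality for a group of symmetries \cite{Mu}.

\begin{lem}\label{drop}
Let $\tilde F_n$ be obtained from $F_n$ by deleting some of the $H_r$. Then $\pr(F_n\leq x)\leq\pr(\tilde F_n\leq x)$ for all $x$.
\end{lem}

\begin{proof}
Let $g(y)$ be the probability of $\{F\leq x\}$ when the deleted couplings are frozen at the value $y$. The set $\{F\leq x\}$ is convex, so $g$ is log-concave by Pr\'ekopa's theorem \cite{Pr}. By \textcircled 3 and the symmetry of $\mu$, we have $g(\ve y)=g(y)$. The average of $\ve y$ over $\ve\in\{\pm1\}^n$ is $0$. Hence $g(y)\leq g(0)$, and we integrate over $y$.
\end{proof}

The second one is a known transportation inequality. Write $D(\pi\|\nu)$ for relative entropy and $\omega(s)=\min(|s|,s^2)$.

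\begin{lem}\label{transport}
There is $c>0$, depending only on $\mu$, such that every probability measure $\pi$ with $D(\pi\|\nu)<\infty$ admits a coupling $Z\sim\pi$, $Y\sim\nu$ with
$$\theta\,\e|Z^{(p)}-Y^{(p)}|^2+c\sum_{|A|>p}\e\,\omega(Z_A-Y_A)\leq D(\pi\|\nu).$$
\end{lem}

\begin{proof}
The law $\mu_t$ has a density $e^{-V}$ with $V(s)-\theta s^2$ convex. It therefore satisfies Talagrand's transportation inequality with cost $\theta(s-s')^2$ \cite{T96,BL}. The law $\mu$ satisfies a Poincar\'e inequality \cite{Bo}, and hence the transportation inequality with cost $c\,\omega(s-s')$ \cite{BGL}. A product measure satisfies the transportation inequality whose cost is the sum of the costs of its factors; see \cite{T96} and \cite[\S1]{GL}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
\subsubsection{Lower bound}
Consider the event that $|J_A|\leq n^{-p}$ for all $|A|<p$. It involves $O(n^{p-1})$ couplings, so its probability is at least $e^{-Cn^{p-1}\ln n}=e^{-o(M)}$. On this event, the degrees below $p$ change $F_n$ by $o(1)$.

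The law of the other couplings has density $N_\theta^Me^{\theta|z^{(p)}|^2}$ with respect to $\nu$. Fix $\epsilon>0$. By \eqref{typical} and the law of large numbers, the set
$$\big\{F(z)\leq f_n(t)+a/2,\ \ |z^{(p)}|^2\geq(t^2-\epsilon)M\big\}$$
has $\nu$-measure at least $1/2$ for large $n$. Thus
$$\pr\big(F_n\leq f_n(t)+a\big)\geq\tfrac12e^{-o(M)}N_\theta^Me^{\theta(t^2-\epsilon)M}.$$
Using \eqref{attain} and letting $\epsilon\to0$, we obtain \eqref{low}.

\subsubsection{Upper bound}
We first reduce to the setting of Lemma \ref{lip}. By Lemma \ref{drop}, deleting the degrees $r<p$ and $r>R$ can only increase $\pr(F_n\leq x)$. By \textcircled 2, the same is true when $\beta=\infty$ is replaced by a finite $\beta$. If $R$ and the new $\beta$ are large constants, these operations change $f_n(t)$ by at most $a/2$, by Lemma \ref{basic}(a) and \textcircled 2. After renaming $a$, we may assume that $\beta<\infty$ and that only the degrees $p\leq r\leq R$ occur.

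Let
$$\mathcal K=\{z:F(z)\leq f_n(t)-a\},\qquad D=-\ln\pr(J\in\mathcal K).$$
Suppose that $D<M\Lambda(t)$ for infinitely many $n$. We will derive a contradiction for such $n$ large. Let $\pi$ be the law of $J$ conditioned on $\mathcal K$, and let $Z\sim\pi$. Its relative entropy with respect to the law of $J$ is $D$.

We begin by bounding the moments of $Z$. Choose $c_0>0$ with $\e e^{c_0|J_A|}<\infty$. For $p\leq r\leq R$, the entropy inequality gives
$$c_0\sum_{A\in I_r}\e|Z_A|\leq D+\binom nr\ln\e e^{c_0|J_A|}\leq C\binom nr.$$
By \textcircled 4, all terms on the left are equal, so $\e|Z_A|\leq C$. Since $\mathcal K$ is convex, $\pi$ and its marginals are log-concave. The moments of a log-concave law on $\R$ are controlled by its first absolute moment (Borell's lemma). Hence
\begin{equation}\label{moments}
\e|Z_A|^m\leq C_m\qquad\text{for all $A$ and all $m\geq1$.}
\end{equation}
It follows that
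\begin{equation}\label{entropy}
D(\pi\|\nu)=D+\theta\,\e|Z^{(p)}|^2+M\ln N_\theta\leq CM.
\end{equation}

Couple $Z$ with $Y\sim\nu$ as in Lemma \ref{transport}, and set
$$\Delta:=\e\big[Y^{(p)}\cdot(Z-Y)\big].$$
Since $\e|Y^{(p)}|^2=t^2M$, we have
$$\e|Z^{(p)}|^2=t^2M+2\Delta+\e|Z^{(p)}-Y^{(p)}|^2.$$
Insert this into \eqref{entropy}, and use $\theta\,\e|Z^{(p)}-Y^{(p)}|^2\leq D(\pi\|\nu)$. The quadratic terms cancel, and \eqref{attain} leaves
\begin{equation}\label{key}
D\geq M\Lambda(t)-2\theta\Delta.
\end{equation}

It remains to show that $\Delta<0$. Considering $|s|\leq n^{1/4}$ and $|s|>n^{1/4}$ separately, we see that
$$s^2\leq n^{1/4}\omega(s)+n^{-R}s^{4R+2}.$$
There are $O(n^R)$ couplings. So Lemma \ref{transport}, \eqref{moments} and \eqref{entropy} give
$$\e|Z-Y|^2\leq CMn^{1/4}.$$
The inequality $F(z)\geq\ell_Y(z)$ holds for all $z$ simultaneously, so we may take $z=Z$. By Lemma \ref{lip}, the Cauchy--Schwarz inequality and \eqref{typical},
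\begin{align*}
f_n(t)-a\geq\e F(Z)&\geq\e\ell_Y(Y)+\frac{\kappa\Delta}M-\big(\e|w|^2\,\e|Z-Y|^2\big)^{1/2}\\
&\geq f_n(t)-o(1)-C\delta+\frac{\kappa\Delta}M-C_\delta n^{-1/8}.
\end{align*}
Fix $\delta$ with $C\delta<a/2$. Then $\kappa\Delta<0$ for large $n$. As $\kappa\geq0$, we get $\Delta<0$, and \eqref{key} contradicts $D<M\Lambda(t)$. This proves \eqref{up}, and Proposition \ref{main} follows.

\subsection{Proof of Theorem \ref{ising}}
We first study $P_p$, so for now the couplings are Gaussian. The functions $f_n$ are even and convex on $\R$, and they are uniformly Lipschitz by Lemma \ref{basic}(a). Thus $P_p$ is continuous and convex. It is strictly increasing on $[0,1]$ as soon as
\begin{equation}\label{strict}
P_p(t)>P_p(0)\qquad\text{for all }0<t\leq1.
\end{equation}

Let $\beta<\infty$. Gaussian integration by parts and \textcircled 4 give, for any $A\in I_p$,
\begin{equation}\label{ibp}
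f_n'(t)=tM\,\e\,\partial_A^2F,
\end{equation}
where the derivative is evaluated in the auxiliary model. For spins, the right side is $t\beta\gamma_p^2\,\e(1-\langle\sigma_A\rangle^2)$. Take $1\in A$, and write the Hamiltonian as $H'+\sigma_1h$. Here $H'$ and $h$ are independent and do not involve $\sigma_1$, and $\Var h(\sigma)\leq\xi'(1)$. Let $\langle\cdot\rangle'$ be the Gibbs average of $H'$. Conditioning on $\sigma_2,\cdots,\sigma_n$, we find
$$1-\langle\sigma_A\rangle^2\geq\Big\langle\frac1{\cosh^2\beta h}\Big\rangle=\frac{\langle1/\cosh\beta h\rangle'}{\langle\cosh\beta h\rangle'}\geq\big(\langle\cosh\beta h\rangle'\big)^{-2}.$$
By Jensen's inequality, the expectation of the last expression is at least $e^{-\beta^2\xi'(1)}$. This proves \eqref{strict} for finite $\beta$.

Let $\beta=\infty$, and let $\sigma^*$ maximize $\sum_{r>p}H_r$. We will improve $\sigma^*$ by flipping the spins which are most unfavorable for $H_p$. The variables $g_A=J_A\sigma^*_A$, $A\in I_p$, are i.i.d. standard Gaussian and independent of $(H_r)_{r>p}$. The variables
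$$h_i=\binom{n-1}{p-1}^{-1/2}\sum_{A\in I_p,\,A\ni i}g_A$$
are standard Gaussian, with pairwise correlations $(p-1)/(n-1)$. Given $K>0$, put $\ve_i=-1$ if $h_i<-K$ and $\ve_i=1$ otherwise. Let $\rho=\pr(h_i<-K)$.

For $r>p$ and $B\in I_r$, independence and exchangeability give $\e H_r(\ve\sigma^*)=\e\ve_B\cdot\e H_r(\sigma^*)$. Also $|1-\e\ve_B|\leq2r\rho$. By Lemma \ref{basic}(a), the flips lower the expectation of $\sum_{r>p}H_r$ by at most $C\rho n\sum r\gamma_r\leq C\rho n$.

For the degree $p$, let $\varphi$ be the standard Gaussian density. Integrating by parts in $g_A$, for $A\in I_p$ and $i\in A$, we get
$$\e[g_A\ve_A]=2p\,\varphi(K)\binom{n-1}{p-1}^{-1/2}\e\big[\ve_{A\setminus\{i\}}\,\big|\,h_i=-K\big].$$
The conditional expectation tends to $(1-2\rho)^{p-1}$. Since $\e H_p(\ve\sigma^*)=Mb_p\,\e[g_A\ve_A]$ and $\varphi(K)\geq K\rho$, we conclude that
$$P_p(t)-P_p(0)\geq\rho\big(2t\gamma_p\sqrt p\,K(1-2\rho)^{p-1}-C\big),$$
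with $C$ independent of $K$. This is positive for large $K$, which proves \eqref{strict}.

Now return to the couplings with law $\mu$. For $0<t<1$, Proposition \ref{main} gives
\begin{align*}
\liminf_{n\to\infty}M^{-1}\ln\pr(F_n\leq x)&\geq-\Lambda(t)\qquad\text{if }P_p(t)<x,\\
\limsup_{n\to\infty}M^{-1}\ln\pr(F_n\leq x)&\leq-\Lambda(t)\qquad\text{if }P_p(t)>x.
\end{align*}
If $P_p(0)<x<P_p(1)$, let $t$ tend to $P_p^{-1}(x)$ from each side. If $x\geq P_p(1)$, let $t\to1$ in the first line. If $x\leq P_p(0)$, let $t\to0$ in the second line. Theorem \ref{ising} is proved.

\subsection{Proof of Theorem \ref{syk}}
We need the bound $f_n(1)\geq c$ at $\beta=\infty$, for large $n$. It is known \cite{HO,HSHT}, and we include a short proof. By \textcircled 2, it suffices to prove it at $\beta=1$.

Let $H$ be the auxiliary Hamiltonian with $0\leq t\leq1$, and let $\la_j$ be its eigenvalues. In an eigenbasis, the numbers
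$$\pi_{jk}=e^{\la_j}|(\Psi_A)_{jk}|^2/\Tr e^H$$
sum to $1$. Duhamel's formula and Jensen's inequality give
$$M\partial_A^2F+\langle\Psi_A\rangle^2=\int_0^1\sum_{j,k}\pi_{jk}e^{-s(\la_j-\la_k)}ds\geq\exp\Big(-\frac12\langle H-\Psi_AH\Psi_A\rangle\Big).$$
Since $q$ is even, $\Psi_A\Psi_B=(-1)^{|A\cap B|}\Psi_B\Psi_A$. So $\frac12(H-\Psi_AH\Psi_A)$ consists of the terms of $H$ with $|A\cap B|$ odd, and these form a fraction at most $q^2/n$ of all terms. By \textcircled 4 and Lemma \ref{basic}(a), its expected Gibbs average is at most $q^2\e\|H\|/n\leq C$.

Next, the $n-q+1$ matrices $\Psi_A$ with $A$ containing a fixed set of size $q-1$ anticommute pairwise. Their squared Gibbs averages therefore sum to at most $1$, and \textcircled 4 gives $\e\langle\Psi_A\rangle^2\leq1/(n-q+1)$. Hence
$$M\,\e\,\partial_A^2F\geq e^{-C}-o(1).$$
Formula \eqref{ibp} holds for this model too, and $f_n(0)=0$. Integrating it gives $f_n(1)\geq c$.

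Now take $\beta=\infty$. Then $f_n(s)=sf_n(1)$ for $s\geq0$, and $\e F_n=f_n(1)+o(1)$ by Lemma \ref{basic}(c). Given $0<t_1<t<t_2<1$, there is thus $a>0$ such that for large $n$,
$$f_n(t_1)+a\leq t\,\e F_n\leq f_n(t_2)-a.$$
Apply \eqref{low} at $t_1$ and \eqref{up} at $t_2$, and let $t_1,t_2\to t$. Theorem \ref{syk} is proved.

\section{Concentration of measure theorem for bounded couplings}

We use Talagrand's convex distance inequality \cite{T95} in the following form. If $Y$ has independent coordinates in $[-B,B]$ and $\mathcal K$ is closed and convex, then for $s>0$,
\begin{equation}\label{tal}
\pr(Y\in\mathcal K)\,\pr\big(\operatorname{dist}(Y,\mathcal K)\geq s\big)\leq e^{-s^2/(16B^2)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{conc}]
By \textcircled 2, we may assume that $\beta<\infty$, at the price of halving $a$. Apply Lemma \ref{lip} with $Y=J$. The variable $F(Y)-\ell_Y(Y)$ is nonnegative and has mean at most $C\delta$. Moreover $\e|u|^2\leq C_\delta/M$ and $\Var F(Y)\leq C/n$.

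Fix $\delta$ small in terms of $a$. By the inequalities of Markov and Chebyshev, there is $C(a)$ such that for large $n$, with probability at least $1/2$,
$$\ell_Y(Y)\geq\e F_n-a/2\qquad\text{and}\qquad|u|\leq C(a)M^{-1/2}.$$
Let $\mathcal K=\{z:F(z)\leq\e F_n-a\}$. On the above event, every $z\in\mathcal K$ satisfies
$$\e F_n-a\geq F(z)\geq\ell_Y(z)\geq\e F_n-a/2-C(a)M^{-1/2}|z-Y|.$$
Thus $\operatorname{dist}(Y,\mathcal K)\geq a\sqrt M/(2C(a))$ with probability at least $1/2$. The theorem now follows from \eqref{tal}.
\end{proof}

\end{document}
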